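\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Odd}{\operatorname{Odd}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ip}[1]{\langle #1,\theta\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

\numberwithin{equation}{section}

\begin{document}

\title[Odd Directions of Finite Point Sets]{On odd directions of finite point sets and line-all-even completions}
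\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C35, 52C10}
\keywords{parallel projection, parity, line-all-even set}

\begin{abstract}
A direction is odd for a finite set $S\subset\R^d$ if an odd number of lines in that direction meet $S$. We determine which sets of odd directions are possible. For every $d\geq2$ they are exactly the finite and the cofinite sets, and $S$ can be required to contain any given finite set. In particular, every finite subset of $\R^d$ extends to a line-all-even set, that is, a set with no odd direction. We then show that every centrally symmetric compact set is a Hausdorff limit of line-all-even sets, which was known for zonotopes, and that the least size of a line-all-even set spanning $\R^d$ lies between $2d+2$ and $512(d-1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}\label{sec:intro}

In \cite{LRS}, Leonetti, Russo and Somaglia found an infinite-dimensional space of bounded sequences in which every non-zero sequence diverges and has an odd number of accumulation points. Their proof rests on a geometric fact: a linear image of $\{-1,0,1\}^d$ is symmetric about the origin and contains it, so it has an odd number of points. No such symmetry forces all images of a set to be even. This paper studies which parities can occur when a finite set is projected along lines. We use the following notation throughout.

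\begin{setup}\label{setup:basic}
Let $d\geq2$. A \emph{direction} is a one-dimensional linear subspace of $\R^d$. For a finite set $S\subset\R^d$ and a direction $\ell$, let $n_S(\ell)$ be the number of lines parallel to $\ell$ that meet $S$, and put
\[\Odd(S)=\{\ell \mid n_S(\ell)\text{ is odd}\}.\]
A direction is \emph{secant} if it contains the difference of two distinct points of $S$. We say that $S$ \emph{spans} $\R^d$ if its affine hull is $\R^d$.
\end{setup}

\begin{definition}
A non-empty finite set $S$ is \emph{line-all-even} if $\Odd(S)=\emptyset$.
\end{definition}

We have $n_S(\ell)=|S|$ unless $\ell$ is secant. So $\Odd(S)$ is finite when $|S|$ is even and cofinite when $|S|$ is odd.

\begin{example}\label{ex:symmetric}
Suppose $S=-S$. The lines parallel to $\ell$ that meet $S$ come in opposite pairs, except for $\ell$ itself. If $0\in S$, every direction is odd. If $0\notin S$, the odd directions are the lines $\R s$ with $s\in S$. Thus a centrally symmetric set is never line-all-even.
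\end{example}

Interest in these sets comes from the following question.

\begin{question}[Seoane-Sep\'ulveda; see \cite{KN}]\label{q:seoane}
Does every non-empty finite subset of $\R^3$ have a one-dimensional projection with an odd number of points?
\end{question}

Santos presented it at a problem session in Mytilene in 2026, together with planar line-all-even sets due to Seoane-Sep\'ulveda. He also observed that an odd direction in $\R^3$ gives an odd one-dimensional projection. Kalmanovich and Nivasch \cite{KN} constructed more planar examples and conjectured that no line-all-even set spans $\R^3$. They restated the conjecture as a rigidity property of planar line-all-even sets, and proved that property for sets covered by six parallel lines.

The conjecture has recently been disproved. The preprint \cite{LAE} constructs spanning line-all-even sets in every dimension, by lifting from $\R^d$ to $\R^{d+1}$. It also treats planar line-all-even sets through prescribed points, and it shows that every zonotope is a Hausdorff limit of line-all-even sets. Once the empty set is known to be a possible value of $\Odd(S)$, it is natural to ask for all possible values.

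\begin{question}\label{q:main}
Which sets of directions in $\R^d$ have the form $\Odd(S)$? Does the answer change if $S$ must contain a given finite set?
\end{question}

Our main result, Theorem~\ref{thm:main}, answers this completely. Every finite or cofinite set of directions occurs, whatever finite set is prescribed inside $S$. So no finite configuration, in any dimension, forces an odd direction in all the finite sets that contain it.

Section~\ref{sec:twins} introduces small sets called twins. They keep the cancellation seen in Example~\ref{ex:symmetric}, but they are not centrally symmetric. In Section~\ref{sec:bars} we arrange twins in the plane according to a system of axis-parallel segments in an auxiliary space, so that the parity in each direction can be read off at one point of that space. In Section~\ref{sec:main} these planar sets are used to change the parity in one direction at a time, which proves the main theorem.

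Section~\ref{sec:shape} concerns the shape and size of line-all-even sets. Theorem~\ref{thm:limit} extends the approximation theorem of \cite{LAE} from zonotopes to all centrally symmetric compact sets, convex or not. Theorem~\ref{thm:size} shows that the least size of a line-all-even set spanning $\R^d$ grows linearly in $d$.

The existence of spanning line-all-even sets is due to \cite{LAE}, and for planar line-all-even sets our completion theorem overlaps with that paper. Our proofs are self-contained. We do not settle Question~\ref{q:seoane}, which concerns projections along planes.

\section{\bf Twins and their secants}\label{sec:twins}

This section contains the two counting lemmas on which the construction rests. The first concerns three sets of numbers. The second tells us how parities behave when sets built from them are united.

\begin{notation}
Put
\begin{align*}
A&=\{0,1,2,3,6,7\}-\tfrac72,\\
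B&=\{0,1,2,3,6,8,9,10,13,14\}-7,\\
Z&=\{-8,-7,-2,-1,0,1,2,5,6,7,8\}.
\end{align*}
These sets have $6$, $10$ and $11$ elements. For finite $F,F'\subset\R$ and $t\in\R$, let
\[c_{F,F'}(t)=|\{(f,f')\in F\times F'\mid f-f'=t\}|,\qquad F[t]=(F+t)\cup(F-t).\]
The symbol $\sd$ denotes symmetric difference.
\end{notation}

\begin{lemma}\label{lem:patterns}
The following hold for every $t\in\R$.
\begin{enumerate}
\item $c_{F,F'}(t)\equiv c_{F,F'}(-t)\pmod 2$ for all $F,F'\in\{A,B,Z\}$.
\item $|A[t]|$ is odd exactly when $t=\pm\frac72$, and $|B[t]|$ is odd exactly when $t=\pm7$.
\item $|A[t]\setminus Z|$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\mathbb{F}_2[x^{1/2},x^{-1/2}]$. Write $p_F=\sum_{f\in F}x^f$ and $p^*(x)=p(x^{-1})$. Modulo $2$, the number $c_{F,F'}(t)$ is the coefficient of $x^t$ in $p_Fp_{F'}^*$. With $h=x^{-3}+x^{-1}+x^3$, multiplying out gives
\[p_A=h\,(x^{1/2}+x^{-1/2}),\qquad p_B=p_A\,(x^{7/2}+x^{-7/2}),\qquad p_Z=h\sum_{i=-5}^{5}x^i.\]
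Each of these is $h$ times an element fixed by $*$. Hence every product $p_Fp_{F'}^*$ is fixed by $*$, which proves (1).

Next, $hh^*=\sum_{i=-3}^3x^{2i}$. So
\[p_Ap_A^*=hh^*(x+x^{-1})=x^7+x^{-7},\qquad p_Bp_B^*=(x^7+x^{-7})^2=x^{14}+x^{-14}.\]
Since $|F[t]|=2|F|-c_{F,F}(2t)$, this proves (2).

For (3), let $I_t=(A+t)\cap(A-t)$. Inclusion and exclusion, together with (1), give
\[|A[t]\setminus Z|=(6-c_{Z,A}(t))+(6-c_{Z,A}(-t))-|I_t\setminus Z|\equiv|I_t\setminus Z|\pmod2.\]
If $t\notin\frac12+\ZZ$, then $I_t$ contains no integer, and $|I_t|=c_{A,A}(2t)$ is even. Also $I_{-t}=I_t$, and $I_t$ is empty for $t>\frac72$. The cases that remain are
\[I_{1/2}=\{-3,-2,-1,3\},\quad I_{3/2}=\{-2,1\},\quad I_{5/2}=\{0,1\},\quad I_{7/2}=\{0\}.\]
Removing $Z$ leaves $\{-3,3\}$ in the first case and nothing in the others.
\end{proof}

\begin{remark}
Up to a shift and a dilation of the exponents, $h$ is the binary sequence $1101$, all of whose aperiodic autocorrelations are odd. Such sequences were studied by Pelik\'an and by MacWilliams and Odlyzko \cite{MO}. Controlling differences by factoring in a group ring is the standard method for homometric sets \cite{RS}.
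\end{remark}

\begin{setup}\label{setup:twins}
Fix a non-zero vector $e\in\R^d$ and a set $C\in\{\emptyset,Z\}$. We call $Ce$ the \emph{core}. A \emph{twin} is a set
\[T(F,g)=(g+Fe)\cup(-g+Fe),\qquad F\in\{A,B\},\quad g\notin\R e.\]
It has $2|F|$ points, and none of them lies on $\R e$. A \emph{twinned set} is a finite disjoint union of twins, possibly empty. For a twinned set $S$ we put
\[\widehat S=S\cup Ce,\qquad \Exc(S)=\{\ell\mid n_{\widehat S}(\ell)\not\equiv|C|\pmod2\},\]
and we call the elements of $\Exc(S)$ \emph{exceptional}.
\end{setup}

Since $|\widehat S|\equiv|C|\pmod 2$, every exceptional direction is secant for $\widehat S$. So $\Exc(S)$ is finite. The image of $S$ in $\R^d/\R e$ is symmetric about the origin and does not contain it, and $|Z|$ is odd. Hence
\begin{equation}\label{eq:axis}
\R e\notin\Exc(S).
\end{equation}

\begin{lemma}[Gluing Lemma]\label{lem:gluing}
Let $S$ and $S'$ be twinned sets. Assume that no line parallel to $e$ meets both, and that every line meeting both contains exactly two points of $\widehat S\cup S'$. Then $S\cup S'$ is twinned and
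\[\Exc(S\cup S')=\Exc(S)\sd\Exc(S').\]
\end{lemma}

\begin{proof}
By the first assumption $S$ and $S'$ are disjoint. By \eqref{eq:axis} we need only consider a direction $\ell\neq\R e$. Let $M$ be the number of pairs $(s,s')\in S\times S'$ with $s-s'\in\ell$. The lines parallel to $\ell$ that meet both $\widehat S$ and $\widehat{S'}$ are the $|C|$ lines through the core and, by the second assumption, exactly $M$ others. So
\[n_{\widehat S\cup\widehat{S'}}(\ell)-|C|=\big(n_{\widehat S}(\ell)-|C|\big)+\big(n_{\widehat{S'}}(\ell)-|C|\big)-M,\]
and it is enough to show that $M$ is even.

Take one of the twins $T(F,g)$ making up $S$, one of the twins $T(F',g')$ making up $S'$, and signs $\sigma,\sigma'$. Since $e\notin\ell$, at most one real number $t$ satisfies
\[\sigma g-\sigma'g'+te\in\ell.\]
If there is such a $t$, then the sets $\sigma g+Fe$ and $\sigma'g'+F'e$ contribute $c_{F,F'}(t)$ to $M$, and the sets $-\sigma g+Fe$ and $-\sigma'g'+F'e$ contribute $c_{F,F'}(-t)$. Otherwise both contributions are zero. By Lemma~\ref{lem:patterns}(1) the two contributions have an even sum. So $M$ is even.
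\end{proof}

\section{\bf Planar sets from systems of bars}\label{sec:bars}

Here we take $d=2$ and $e=(1,0)$ in Setup~\ref{setup:twins}. For either choice of $C$, we construct a non-empty twinned set with no exceptional direction and another with exactly one. The tool is Theorem~\ref{thm:bars}, which turns the problem into one about segments in $\Q^m$. We write $\bb_1,\dots,\bb_m$ for the standard basis of $\Q^m$.

\begin{definition}
A \emph{bar} is a triple $(c,j,F)$ with $c\in\Q^m$, $1\leq j\leq m$ and $F\in\{A,B\}$. Its \emph{center} is $c$ and its \emph{carrier} is the line $c+\Q\bb_j$. Its \emph{ends} are $c\pm\frac72\bb_j$ if $F=A$, and $c\pm7\bb_j$ if $F=B$. A \emph{system} is a finite set of bars with distinct carriers.

Given a system $\Lambda$ and a point $z\in\Q^m$, let $Y(z)$ be the union of the sets $F[t]$ over all $(c,j,F)\in\Lambda$ and $t\in\Q$ with $z=c+t\bb_j$. We call $z$ \emph{bad} if $|Y(z)\setminus C|$ is odd.
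\end{definition}

\begin{theorem}\label{thm:bars}
Let $\Lambda$ be a system in $\Q^m$, and let $\theta=(\theta_1,\dots,\theta_m)\in\R^m$ have coordinates algebraically independent over $\Q$. Then the union
\[P(\Lambda,\theta)=\bigcup_{(c,j,F)\in\Lambda}T\Big(F,\ \frac{1}{\theta_j}\big(\ip{c},1\big)\Big)\subset\R^2\]
is disjoint, and its exceptional directions are exactly the lines $\R\,(\ip{z},1)$ with $z$ a bad point of $\Lambda$.
\end{theorem}

\begin{proof}
Write $P=P(\Lambda,\theta)$. Its points are
\begin{equation}\label{eq:points}
\Big(f+\sigma\frac{\ip{c}}{\theta_j},\ \frac{\sigma}{\theta_j}\Big),\qquad (c,j,F)\in\Lambda,\quad f\in F,\quad\sigma=\pm1.
\end{equation}
The second coordinate determines $\sigma$ and $j$. If the twins of $(c,j,F)$ and $(c',j,F')$ share a point, then $\ip{c-c'}/\theta_j$ is rational, so $c-c'\in\Q\bb_j$. The two bars then have the same carrier and are equal. So the union is disjoint.

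By \eqref{eq:axis} it remains to examine the directions $\R\,(w,1)$ with $w\in\R$. For these we count the image of $\widehat P$ under $\pi(x,y)=x-wy$. The core has image $C$, and the point \eqref{eq:points} has image $f+\sigma\tau$, where
\[\tau=\frac{\ip{c}-w}{\theta_j}\]
depends only on the bar. Call a twin rational or irrational according to its value of $\tau$. Every point of a rational twin has a rational image, and every point of an irrational twin has an irrational image.

\medskip
\noindent{\bf Claim:} If three distinct points of $P$ have the same image $v$, then $v\in\Q$.

\noindent{\bf Proof of the claim:} For the point \eqref{eq:points} put $r=\sigma\bb_j$ and $p=c+fr$. Its image is $v$ if and only if $w=\ip{p}-v\ip{r}$. Let $(p_i,r_i)$, $i=1,2,3$, belong to the three points. Subtracting the equations gives
\[v\,\ip{r_1-r_2}=\ip{p_1-p_2},\qquad v\,\ip{r_1-r_3}=\ip{p_1-p_3},\]
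and therefore
\[\ip{p_1-p_2}\,\ip{r_1-r_3}=\ip{p_1-p_3}\,\ip{r_1-r_2}.\]
This is an identity in the polynomial ring $\Q[\theta_1,\dots,\theta_m]$. The three points have different second coordinates, so $r_1,r_2,r_3$ are distinct unit vectors and are not collinear. Hence the linear forms $\ip{r_1-r_2}$ and $\ip{r_1-r_3}$ are not proportional. By unique factorization, $\ip{p_1-p_2}$ is a rational multiple of $\ip{r_1-r_2}$. So $v$ is rational, as claimed.
\medskip

Let $P'$ be the union of the irrational twins. By the claim, $|\pi(P')|$ equals $|P'|$ minus the number of unordered pairs of points of $P'$ with a common image. No such pair lies inside one twin, because $f+\tau=f'-\tau$ would make $\tau$ rational. Between two different twins the number of such pairs is
\[\sum_{\sigma,\sigma'}c_{F,F'}(\sigma'\tau'-\sigma\tau),\]
which is even by Lemma~\ref{lem:patterns}(1). Since $|P'|$ is even, so is $|\pi(P')|$.

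Thus $|\pi(\widehat P)|$ has the parity of $|\pi(\widehat P)\cap\Q|$. If $w$ is not of the form $\ip{z}$ with $z\in\Q^m$, then no twin is rational, this intersection is $C$, and the direction is not exceptional. Suppose $w=\ip{z}$, which determines $z$. The twin of $(c,j,F)$ is rational exactly when $z=c+t\bb_j$ for some $t\in\Q$. In that case $\tau=-t$ and the twin has image $F[t]$. So $\pi(\widehat P)\cap\Q=C\cup Y(z)$, and the direction is exceptional exactly when $z$ is bad.
\end{proof}

We next look for a system without bad points. When $C=\emptyset$, both ends of an isolated bar are bad, so every end has to be repaired by other bars.

\begin{proposition}\label{prop:neutral}
For either choice of $C$ there is a system $N$ in $\Q^3$ with the following properties.
\begin{enumerate}
\item $N$ has no bad point.
\item $N$ contains the bar $(0,2,A)$, and no other carrier contains a point $-u\bb_2$ with $u\geq12$.
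\item Every center $c$ satisfies $\|c\|_1\leq31$.
\end{enumerate}
When $C=\emptyset$, it has $16$ bars with $F=A$ and $16$ bars with $F=B$.
\end{proposition}

\begin{proof}
If $C=Z$, the single bar $(0,2,A)$ has these properties, by Lemma~\ref{lem:patterns}(3).

Assume $C=\emptyset$. Let $\Omega_0=\{0,7\}$, $\Omega_1=\{3,10\}$ and $\Omega=\Omega_0\cup\Omega_1$. For $s\in\Omega_i$ put $\chi(s)=i$. Consider the grid
\[V=\{0,14\}\times\Omega\times\Omega.\]
We place one bar on each of the $32$ axis-parallel lines meeting $V$:
\begin{itemize}
\item for $s,t\in\Omega$, a bar with $F=B$ and ends $\{0,14\}\times\{s\}\times\{t\}$;
\item for $r\in\{0,14\}$ and $t\in\Omega$, a bar with $F=A$ and ends $\{r\}\times\Omega_{\chi(t)}\times\{t\}$;
\item for $r\in\{0,14\}$ and $s\in\Omega$, a bar with $F=A$ and ends $\{r\}\times\{s\}\times\Omega_{1-\chi(s)}$.
\end{itemize}
A point outside $V$ lies on at most one carrier and is not an end. By Lemma~\ref{lem:patterns}(2) it is not bad.

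Let $z=(r,s,t)\in V$. It lies on three carriers, one of each kind. It is always an end of the first bar. It is an end of the second if and only if $\chi(s)=\chi(t)$, and an end of the third if and only if $\chi(s)\neq\chi(t)$. So exactly two of the three bars end at $z$, and together they contribute to $Y(z)$ the set
\begin{align*}
B[7]\cup A[\tfrac72]=\{&-14,-13,-12,-11,-8,-7,-6,-5,-4,-1,\\
&\ 0,1,2,3,6,7,8,9,10,13,14\},
\end{align*}
which has $21$ elements. The midpoints of $\Omega_0$ and $\Omega_1$ are $\frac72$ and $\frac{13}2$. So $z$ has distance $\frac12$ or $\frac{13}2$ from the center of the remaining bar. We have
\begin{align*}
A[\tfrac12]&=\{-4,-3,-2,-1,0,2,3,4\},\\
A[\tfrac{13}2]&=\{-10,-9,-8,-7,-4,-3,3,4,5,6,9,10\}.
\end{align*}
The first set adds the three elements $-3,-2,4$. The second adds the five elements $-10,-9,-3,4,5$. Hence $|Y(z)|$ is $24$ or $26$, and $z$ is not bad.

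Finally, translate the system by $-\frac72\bb_2$. The bar with ends $(0,0,0)$ and $(0,7,0)$ becomes $(0,2,A)$. All centers, and all points on more than one carrier, now lie in the box $[0,14]\times[-\frac72,\frac{13}2]\times[0,10]$. This gives (2) and (3).
\end{proof}

\begin{remark}
The rule for the second and third kinds of bars is the folklore solution of the two-player hat puzzle. One player guesses that the two hats have the same color and the other guesses that they differ, so exactly one is right.
\end{remark}

\begin{notation}
For $u\in\Q$ let $N_u$ be the translate of $N$ by $u\bb_2$. Let $W_u$ be the system in $\Q^9=\Q^3\oplus\Q^3\oplus\Q^3$ obtained by placing $N_u$, $N_{u+1}$ and $N_{u+5}$ in the three summands.
\end{notation}

\begin{proposition}\label{prop:switch}
For rational $u\geq12$, the origin is the unique bad point of $W_u$.
\end{proposition}

\begin{proof}
A non-zero point lies in at most one summand, so it is not bad by Proposition~\ref{prop:neutral}(1). By Proposition~\ref{prop:neutral}(2),
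\[Y(0)=A[u]\cup A[u+1]\cup A[u+5].\]
The positive and negative parts of this set are, respectively,
\[u-\tfrac72+\{0,1,\dots,8,11,12\}\qquad\text{and}\qquad-u-\tfrac72+\{-5,-4,\dots,3,5,6,7\}.\]
They have $11$ and $12$ elements. Both miss the interval $[-8,8]$, which contains $C$. So $|Y(0)\setminus C|=23$.
\end{proof}

\section{\bf Point sets with prescribed odd directions}\label{sec:main}

We return to an arbitrary dimension $d\geq2$ and answer Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
Let $X\subset\R^d$ be a non-empty finite set and let $D$ be a set of directions. There is a finite set $S\supseteq X$ with $\Odd(S)=D$ if and only if $D$ is finite or cofinite. In that case, given $o\in\R^d$ and $\delta>0$, we can choose $S$ so that each of its points is within distance $\delta$ of $X\cup(2o-X)\cup\{o\}$.
\end{theorem}

\begin{corollary}\label{cor:completion}
Every finite subset of $\R^d$ is contained in a line-all-even set.
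\end{corollary}

\begin{proof}
Take $D=\emptyset$ in Theorem~\ref{thm:main}.
\end{proof}

For the proof of the theorem we must add the planar sets of Section~\ref{sec:bars} to a given twinned set without creating unwanted collinear triples. We call the next statement the \emph{Inserting Lemma}. It will be used again in Section~\ref{sec:shape}.

\begin{lemma}[Inserting Lemma]\label{lem:insert}
In Setup~\ref{setup:twins}, let $S$ be a twinned set, let $q\notin\R e$ and $\eta>0$, and let $E$ be either $\emptyset$ or $\{\R q\}$. Then there is a non-empty twinned set $S'\subset\R e+\R q$, disjoint from $S$, such that
\[\Exc(S\cup S')=\Exc(S)\sd E\]
and the Hausdorff distance from $S'$ to $\{q,-q\}$ is at most $110\|e\|+\eta$. If $C=\emptyset$ and $E=\emptyset$, then $S'$ consists of $512$ points on six lines parallel to $e$.
\end{lemma}

\begin{proof}
Since $e$ and $q$ are linearly independent, the set
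\[U=\{x\in\R\mid \text{the line }xe+\R q\text{ meets }S\}\]
is finite. Let $\Lambda=N_u$ if $E=\emptyset$, and $\Lambda=W_u$ otherwise, where $u\in[12,13]$ is rational. In both cases every element of $Y(0)$ has the form $\pm u+a$, with $a$ in a finite set independent of $u$. So we can choose $u$ with $Y(0)\cap U=\emptyset$.

Put $\rho=\min(1,\eta/\|q\|)$. Choose numbers $\theta_j\in[1,1+\rho]$ algebraically independent over the countable field $\Q(U)$, and let $P=P(\Lambda,\theta)$. We check that
\begin{equation}\label{eq:avoid}
x\notin U\quad\text{for all }(x,y)\in P.
\end{equation}
Indeed, $x=f+\sigma\ip{c}/\theta_j$ for some bar $(c,j,F)$. If its carrier contains the origin, then $x\in Y(0)$. If not, then $x$ is a non-constant rational function of $\theta$, so $x\notin\Q(U)$.

For $\lambda\in[1,1+\rho]$ define
\[\varphi_\lambda(x,y)=xe+\lambda yq,\qquad S'_\lambda=\varphi_\lambda(P).\]
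The map $\varphi_\lambda$ is linear and injective. It sends twins to twins, the core to the core, and the direction $\R\,(0,1)$ to $\R q$. A direction outside its image is not secant for $S'_\lambda\cup Ce$. So Theorem~\ref{thm:bars} and Propositions~\ref{prop:neutral} and~\ref{prop:switch} give $\Exc(S'_\lambda)=E$. We now show that the Gluing Lemma applies to $S$ and $S'_\lambda$ for all but finitely many $\lambda$.

First, consider the finitely many lines that contain a point of $S$ and either are parallel to $e$ or contain a second point of $\widehat S$. As $\lambda$ varies, a point $\varphi_\lambda(x,y)$ of $S'_\lambda$ moves injectively along the line $xe+\R q$, because $y\neq0$. By \eqref{eq:avoid} this line misses $S$, so it is none of the lines considered. Hence $S'_\lambda$ avoids all of them, except for finitely many $\lambda$.

Second, suppose that $s\in S$ is collinear with the images of two distinct points $(x,y)$ and $(x',y')$ of $P$. Then $s=\alpha e+\beta q$ for some $\alpha,\beta\in\R$. Here $\alpha\in U$, and $\beta\neq0$ because $s\notin\R e$. Collinearity means
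\[0=\det\begin{pmatrix}x-\alpha&\lambda y-\beta\\ x'-\alpha&\lambda y'-\beta\end{pmatrix}
=\lambda\big((x-\alpha)y'-(x'-\alpha)y\big)+\beta(x'-x).\]
If this held for two values of $\lambda$, we would get $x=x'$ and then $(x-\alpha)(y'-y)=0$. The two points are distinct, so $x=\alpha\in U$, contrary to \eqref{eq:avoid}. Thus each such triple excludes at most one value of $\lambda$.

Choose $\lambda$ outside the excluded values and put $S'=S'_\lambda$. No line parallel to $e$ meets both $S$ and $S'$, and a line meeting both contains just one point of $\widehat S$ and one of $S'$. The Gluing Lemma gives the formula for $\Exc(S\cup S')$.

Every center of $\Lambda$ satisfies $\|c\|_1\leq31+18=49$, and $1\leq\theta_j\leq2$. So $|x|\leq7+98<110$ for $(x,y)\in P$. Also $\lambda y=\sigma\lambda/\theta_j$ differs from $\sigma$ by at most $\rho$, and both signs $\sigma$ occur. This gives the bound on the Hausdorff distance. Finally, if $C=\emptyset$ and $E=\emptyset$, then $P$ has $16\cdot12+16\cdot20=512$ points, and their second coordinates are $\pm1/\theta_j$ for $j=1,2,3$.
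\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:intro} that $\Odd(S)$ is always finite or cofinite. For the converse, put $C=\emptyset$ and $D'=D$ if $D$ is finite. If $D$ is cofinite, put $C=Z$ and let $D'$ be the complement of $D$. In both cases $D'$ is finite, and a twinned set $R$ with $\Exc(R)=D'$ satisfies $\Odd(\widehat R)=D$.

Place the origin within distance $\delta/4$ of $o$, in such a way that $x+x'\neq0$ for all $x,x'\in X$, including $x=x'$. Choose $e\neq0$ with $110\|e\|<\delta/4$ such that $\R e\notin D'$ and $\R e$ contains none of the non-zero vectors $x\pm x'$. Then the points $\pm x$, for $x\in X$, have distinct non-zero images in $\R^d/\R e$. So
\[R_0=\bigcup_{x\in X}T\big(A,\ x-\tfrac72e\big)\]
is a twinned set. It contains $X$, because $\frac72\in A$.

The set $\Exc(R_0)\sd D'$ is finite, and by \eqref{eq:axis} it does not contain $\R e$. List its elements as $\R q_1,\dots,\R q_k$, with $\|q_i\|<\delta/4$. For $i=1,\dots,k$ apply the Inserting Lemma to $R_{i-1}$ with $q=q_i$, $E=\{\R q_i\}$ and $\eta=\delta/4$, and let $R_i$ be the resulting union. Then $\Exc(R_k)=D'$. So $S=\widehat{R_k}$ contains $X$ and has $\Odd(S)=D$.

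Each point of $R_0$ is within $7\|e\|$ of $x$ or $-x$ for some $x\in X$, and $-x$ is within $\delta/2$ of $2o-x$. Every other point of $S$ is within $3\delta/4$ of the origin, hence within $\delta$ of $o$. This proves the last assertion.
\end{proof}

\section{\bf The shape and size of line-all-even sets}\label{sec:shape}

Our last two theorems use the Inserting Lemma with $C=\emptyset$ and $E=\emptyset$.

\begin{theorem}\label{thm:limit}
Every non-empty centrally symmetric compact set $K\subset\R^d$ is a Hausdorff limit of line-all-even sets that span $\R^d$.
\end{theorem}

\begin{theorem}\label{thm:size}
For every $d\geq2$ there is a line-all-even set that spans $\R^d$ and consists of $512(d-1)$ points on $6(d-1)$ parallel lines. Every line-all-even set that spans $\R^d$ has at least $2d+2$ points.
\end{theorem}

\begin{remark}
Approximation of zonotopes by line-all-even sets is Theorem~1.4 of \cite{LAE}. Theorem~\ref{thm:limit} goes further even for convex bodies: the regular octahedron, for instance, is not a limit of zonotopes. If $K$ contains its center, then Theorem~\ref{thm:main}, applied to a fine net in $K$, also lets us prescribe the odd directions of the approximating sets and finitely many of their points in $K$. We do not know whether every convex body is a limit of line-all-even sets.
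\end{remark}

Following \cite{KN}, call a function $z$ on a finite planar set \emph{admissible} if
\[z(q)-z(p)=\lambda\big(z(s)-z(r)\big)\quad\text{whenever}\quad q-p=\lambda(s-r).\]
The set is \emph{height-rigid} if every admissible function on it is affine. Kalmanovich and Nivasch proved that a planar line-all-even set on at most six parallel lines is height-rigid. The case $d=3$ of the next corollary shows that this fails for twelve lines.

\begin{corollary}\label{cor:height}
For every $d\geq3$ there is a planar line-all-even set of $512(d-1)$ points on $6(d-1)$ parallel lines whose space of admissible functions has dimension at least $d+1$.
\end{corollary}

\begin{proof}
We use a generic projection, as in \cite{KN}. Let $S$ be the set in Theorem~\ref{thm:size}. Choose a linear surjection $\pi\colon\R^d\to\R^2$ that is injective on each of the finitely many subspaces spanned by two vectors of $S-S$. Then $\pi$ is injective on $S$, and a relation $q-p=\lambda(s-r)$ holds in $S$ if and only if it holds for the images. So $\pi(S)$ is line-all-even and lies on $6(d-1)$ parallel lines. Moreover, every affine function on $\R^d$ induces an admissible function on $\pi(S)$. These functions form a space of dimension $d+1$, because $S$ spans $\R^d$.
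\end{proof}

Both theorems are obtained from the following proposition.

\begin{proposition}\label{prop:many}
Let $e\neq0$ and $q_1,\dots,q_k\notin\R e$ be vectors that together generate $\R^d$, and let $\eta>0$. There is a line-all-even set of $512k$ points on $6k$ lines parallel to $e$ that spans $\R^d$ and has Hausdorff distance at most $110\|e\|+\eta$ from $\{\pm q_1,\dots,\pm q_k\}$.
\end{proposition}

\begin{proof}
Take $C=\emptyset$. Start from the empty set and apply the Inserting Lemma with $E=\emptyset$ to $q_1,\dots,q_k$ in turn. The resulting set $S$ has $\Odd(S)=\Exc(S)=\emptyset$, and the lemma gives the counts and the distance. The differences of points in the $i$-th inserted set generate $\R e+\R q_i$. So $S$ spans $\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We may assume $K=-K$. Let $\delta>0$. Take a finite $\delta/2$-net in $K$, add points close to it, and perturb. This gives non-zero vectors $q_1,\dots,q_k$ that generate $\R^d$ and such that $\{\pm q_1,\dots,\pm q_k\}$ has Hausdorff distance less than $\delta$ from $K$. Choose $e\neq0$, parallel to none of them, with $110\|e\|<\delta$. Proposition~\ref{prop:many} with $\eta=\delta$ gives a spanning line-all-even set at Hausdorff distance less than $3\delta$ from $K$.
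\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
For the first statement, apply Proposition~\ref{prop:many} to a basis $e,q_1,\dots,q_{d-1}$ of $\R^d$.

For the second, let $S$ be a line-all-even set spanning $\R^d$. Order its points $s_1,\dots,s_n$ by the values of a linear functional that is injective on $S$. The steps $s_{i+1}-s_i$ lie in an open half-space and generate $\R^d$, so the convex cone they generate has at least $d$ extreme rays. Let $\ell$ be the direction of one of these rays. For $i<j$, the vector $s_j-s_i$ is the sum of the steps between $s_i$ and $s_j$, so it lies in $\ell$ if and only if all those steps do. Hence the number of steps in $\ell$ is $n-n_S(\ell)$. This number is positive and even, so each extreme ray contains at least two steps. Therefore $n-1\geq2d$, and since $n$ is even, $n\geq2d+2$.
\end{proof}

\end{document}
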